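# Sharp stability for the reverse Serrin problem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta u=N$ in a bounded domain $\Omega\subset\mathbb R^N$, with constant normal derivative. We prove that the Hausdorff distance from $\partial\Omega$ to a sphere is bounded linearly by the boundary oscillation of $u$ alone, in every dimension. The constant depends only on a lower bound for the mean curvature and on a condition that excludes bubbling. For convex domains with small oscillation it depends only on $N$. For $C^{1,\alpha}$ domains the linear estimate fails, and we show that the sharp exponent is $2\alpha/(1+\alpha)$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set with boundary $\Gamma$ and outer normal $\nu$. Put $R=N|\Omega|/|\Gamma|$ and consider
$$\Delta u=N\ \text{ in }\Omega,\qquad u_\nu=R\ \text{ on }\Gamma. \tag{1.1}$$
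If $u$ is constant on $\Gamma$, then $\Omega$ is a ball [S, W]. The *reverse Serrin problem* asks for a quantitative form of this statement. For $z\in\Omega$, let $\rho_e$ and $\rho_i$ be the maximum and minimum of $|x-z|$ on $\Gamma$.

### Known results

Magnanini, Molinarolo and Poggesi [MMP, Theorems 1.1 and 1.2] proved that
$$\rho_e-\rho_i\le C\,\Psi\big(\operatorname{osc}_\Gamma u+\|\nabla_\Gamma u\|_{L^p(\Gamma)}\big), \tag{1.2}$$
with $p=\infty$ for $C^2$ domains and $p=2$ for $C^{2,\alpha}$ domains. Here $C$ depends on $N$, the diameter, and the radii $r_i,r_e$ of the interior and exterior sphere conditions. For small $t$, the profile $\Psi(t)$ is $t$ if $N=2$, $t\log(1/t)$ if $N=3$, and $t^{2/(N-1)}$ if $N\ge4$. The last exponent improves to $4/(N+1)$ if $C$ may depend on the $C^{2,\alpha}$ regularity.

Li, Xie and Yang [LXY1] asked whether the oscillation alone gives stability. In [LXY2, Theorem 1.3] they proved a linear estimate, with a universal constant, for *planar convex* domains of area $\pi$ with small oscillation. They also showed that stability at fixed volume fails for thin annuli and, when $N\ge3$, for thin boxes. To my knowledge these are the best previous results.

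### New results

We allow errors in both boundary conditions. Let $\Delta u=N$ in $\Omega$, and let $z$ be a minimum point of $u$. Define the scale-invariant quantities
$$\varepsilon=\frac{\operatorname{osc}_\Gamma u}{R^2},\quad \beta=\frac{\|u_\nu-R\|_{L^\infty(\Gamma)}}R,\quad \gamma=\frac{\|\nabla_\Gamma u\|_{L^\infty(\Gamma)}}R,\quad \sigma=\max_{x\in\Gamma}\frac{\big||x-z|-R\big|}R .$$
Thus $\rho_e-\rho_i\le 2R\sigma$, and (1.1) is the case $\beta=0$. We write $H$ for the sum of the principal curvatures, which is positive for balls.

The isoperimetric inequality says that $|\Omega|\ge|B_R|$. To exclude clusters of tangent balls (see [BNST]), we call $\Omega$ **$\kappa$-admissible**, $0<\kappa<1$, if at least one of the following holds:

- (i) $|\Omega|\le(2-\kappa)|B_R|$;
- (ii) $|\Omega|\le\kappa^{-1}|B_R|$, and $|B_r(x)\setminus\Omega|\ge\kappa r^N$ for all $x\in\Gamma$ and $0<r\le\kappa R$.

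**Theorem 1.** *Let $\Omega$ be a $\kappa$-admissible $C^1$ domain. Let $u\in C^1(\overline\Omega)$ satisfy $\Delta u=N$ and $\beta\le1/2$, and let $z$ be any minimum point of $u$.*

*(a) If $\Gamma\in C^2$ and $H\ge-\Lambda/R$ with $\Lambda\ge0$, then $\sigma\le C(N,\kappa,\Lambda)\,(\varepsilon+\beta)$.*

*(b) With no curvature assumption, $\sigma\le C(N,\kappa)\,(\varepsilon+\beta+\gamma^2)$.*

**Corollary 2.** *If $\Gamma\in C^2$ and $u$ solves (1.1), then for every $N\ge2$*
$$\rho_e-\rho_i\le C(N,\operatorname{diam}\Omega,r_i,r_e)\,\operatorname{osc}_\Gamma u .$$

Indeed, the solution of $\Delta f=N$, $f|_\Gamma=0$, has $f_\nu\ge r_i$ by comparison with interior balls, and $R$ is the mean of $f_\nu$. Hence $r_i\le R\le\operatorname{diam}\Omega$. The exterior balls then give (ii) and $H\ge-(N-1)/r_e$, so Theorem 1(a) applies.

Corollary 2 removes the gradient term from (1.2) and makes the profile linear in all dimensions.

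**Theorem 3.** *For every $N\ge2$ there are $\varepsilon_0(N),C(N)>0$ with the following property. If $\Omega$ is any bounded convex domain and the weak solution of (1.1) has $\varepsilon<\varepsilon_0(N)$, then $\sigma\le C(N)\,\varepsilon$ for some minimum point $z$.*

So the planar linear estimate of [LXY2] holds in all dimensions once the oscillation is measured in units of $R^2$. The thin boxes of [LXY1] have $R\to0$ and do not contradict this.

By the *$C^{1,\alpha}$ character* of $\Omega$ we mean its diameter together with the size and the $C^{1,\alpha}$ norm of its boundary charts.

**Theorem 4.** *Let $0<\alpha<1$, and let $u$ denote the solution of (1.1).*

*(a) If $\Gamma\in C^{1,\alpha}$, then $\rho_e-\rho_i\le C(\operatorname{osc}_\Gamma u)^{2\alpha/(1+\alpha)}$, where $C$ depends only on $N$, $\alpha$ and the $C^{1,\alpha}$ character.*

*(b) There are smooth domains $\Omega_\lambda$ of uniform $C^{1,\alpha}$ character, converging in $C^1$ to $B_1$ as $\lambda\to0$, such that for every centre $z\in\Omega_\lambda$*
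$$\operatorname{osc}_\Gamma u\le C\lambda^{1+\alpha},\qquad \|\nabla_\Gamma u\|_\infty\le C\lambda^\alpha,\qquad \rho_e-\rho_i\ge c\lambda^{2\alpha}.$$

*(c) There are non-spherical ellipsoids converging to $B_1$ with $\rho_e-\rho_i\ge c\operatorname{osc}_\Gamma u$.*

Consequently, the linear rate in Theorems 1 and 3, the power $\gamma^2$, and the exponent $2\alpha/(1+\alpha)$ are all optimal. The curvature bound in Theorem 1(a) cannot be omitted.

For the classical Serrin problem, where $u=0$ on $\Gamma$, Theorem 1(b) gives $\rho_e-\rho_i\le C\|u_\nu-R\|_\infty$ in every dimension. This complements the bounds by $\Psi(\|u_\nu-R\|_{L^2})$ in [MP1, MP2] and the linear estimates in Hölder norms in [GO].

Our constants are not explicit, because the proofs use compactness.

### Method

We use Weinberger's $P$-function argument [W], the harmonic remainder $h$ of Magnanini and Poggesi [MP1], and the splitting $u=f+w$ of [MMP, §6]. There are two main new steps. First, a duality argument converts the lower bound on $H$ into a pointwise bound for the $P$-function involving only $\varepsilon+\beta$. Second, this bound makes the harmonic function $x\cdot\nabla h-h$ almost nonnegative, so Harnack's inequality gives a linear estimate.

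## 2. Normalisation and a density estimate

Sections 2–5 prove Theorem 1. There, $c$ and $C$ depend only on $N$, $\kappa$ and, in case (a), $\Lambda$.

Since $u_\nu>0$, we have $z\in\Omega$. Approximate $\Omega$ from inside by smooth domains, in $C^2$ in case (a) and in $C^1$ in case (b), and restrict $u$ to them. The quantities $R,\varepsilon,\beta,\gamma,\sigma$ converge, and the hypotheses persist with $\kappa/2$, $\Lambda+1$ and $\beta\le2/3$. So we may assume that $\Gamma$ is smooth, $u\in C^\infty(\overline\Omega)$ and $\beta\le 2/3$.

We normalise
$$R=1,\qquad z=0,\qquad \max_\Gamma u=0 .$$
Then $|\Gamma|=N|\Omega|$ and $|B_1|\le|\Omega|\le C$. Put $d(x)=\operatorname{dist}(x,\Gamma)$, so that $d\le C$ in $\Omega$. Write
$$u=f+w,\qquad \Delta f=N\ \text{ in }\Omega,\qquad f=0\ \text{ on }\Gamma .$$
Then $w$ is harmonic, $-\varepsilon\le w\le0$, and $|\nabla w|\le N\varepsilon/d$.

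Let $\delta$ be any positive number with $\delta\ge\varepsilon+\beta$ in case (a), and $\delta\ge\varepsilon+\beta+\gamma^2$ in case (b). We must show that $\sigma\le C\delta$.

**Lemma 2.1.** *If $\Delta u=N$, $u_\nu\ge1/3$ and $-M\le u\le0$ with $M\ge1$, then*
$$|\Omega\cap B_r(x)|\ge c(N)\,(r^2/M)^N\qquad\text{for }x\in\overline\Omega,\ 0<r\le\sqrt M .$$

*Proof.* Put $V(s)=|\Omega\cap B_s(x)|$. For $0<a<b\le r$, let $\zeta$ be the piecewise linear radial cutoff between $B_a(x)$ and $B_b(x)$, and let $L=M/(b-a)^2\ge1$.

Test the equation with $u\zeta^2$. Since $uu_\nu\le0$ on $\Gamma$,
$$\int_\Omega\zeta^2|\nabla u|^2\le2N\int_\Omega|u|\zeta^2+4\int_\Omega u^2|\nabla\zeta|^2\le CML\,V(b).$$
Testing with $\zeta^2$ then gives
$$\frac13\int_\Gamma\zeta^2\le\int_\Omega\big(N\zeta^2+2\zeta\nabla\zeta\cdot\nabla u\big)\le CL\,V(b).$$
The Sobolev inequality for $\zeta^2\mathbf 1_\Omega\in BV(\mathbb R^N)$ yields $V(a)^{1-1/N}\le CL\,V(b)$.

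Hence $Y_j=(M/r^2)^N\,V\big(\tfrac r2(1+2^{-j})\big)$ satisfies $Y_{j+1}\le(C4^jY_j)^{N/(N-1)}$. If $Y_0$ were below a dimensional constant, De Giorgi's iteration would give $Y_j\to0$. This is impossible because $V(r/2)>0$. ∎

Talenti's bound $|f|\le C(N)|\Omega|^{2/N}$ [T] allows us to take $M=C(1+\varepsilon)$. Since $\Omega$ is connected, packing disjoint balls of radius $\sqrt M$ centred in $\Omega$ gives
$$\operatorname{diam}\Omega\le C\sqrt{1+\varepsilon}. \tag{2.1}$$
As $\sigma\le1+\operatorname{diam}\Omega$, Theorem 1 holds whenever $\delta$ is bounded below. From now on $\delta\le1$.

## 3. Gradient estimates

In case (b), the function $|\nabla u|^2-2u$ is subharmonic, so
$$|\nabla u|^2-2u\le(1+\beta)^2+\gamma^2+2\varepsilon\le1+3\delta\quad\text{in }\Omega. \tag{3.1}$$
We need a substitute in case (a). The constants in (3.2)–(3.7) depend only on $N$, $\Lambda$ and an upper bound for $d$.

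Assume $H\ge-\Lambda$. Then $\Delta d\le\Lambda$ in distributions; see [LLL]. Indeed, $d$ is locally semiconcave, and almost everywhere $\Delta d=-\sum_i k_i/(1-dk_i)\le-\sum_ik_i$, where the $k_i$ are the principal curvatures at the nearest boundary point. So $f+A(1-e^{-(\Lambda+1)d})$ is superharmonic for $A=Ne^{(\Lambda+1)\max d}$, and it vanishes on $\Gamma$. Since $|\nabla f|$ is subharmonic, we obtain
$$0\le-f\le Cd,\qquad|\nabla f|\le C. \tag{3.2}$$

**Lemma 3.1.** *Assume $H\ge-\Lambda$. Let $0\le\psi\in C^\infty(\overline\Omega)$, let $\Delta G=\psi$ with $G=0$ on $\Gamma$, and put $g=|\nabla G|$. Then $g=G_\nu$ on $\Gamma$, $\int_\Gamma g=\int_\Omega\psi$, and*
$$\int_\Omega\nabla\varphi\cdot\nabla g\le\int_\Gamma\varphi\,(\psi+\Lambda g)+\int_\Omega\varphi\,|\nabla\psi|\qquad\text{for all }0\le\varphi\in C^1(\overline\Omega).$$

*Proof.* The first two claims follow from $G\le0$ and the divergence theorem. For $\mu>0$, the function $g_\mu=(g^2+\mu^2)^{1/2}$ satisfies
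$$\Delta g_\mu=\frac{|\nabla^2G|^2+\nabla G\cdot\nabla\psi}{g_\mu}-\frac{|\nabla^2G\,\nabla G|^2}{g_\mu^3}\ge-|\nabla\psi| .$$
On $\Gamma$ we have $G_{\nu\nu}=\psi-Hg$, so $\partial_\nu g_\mu=(g/g_\mu)(\psi-Hg)\le\psi+\Lambda g$. Integrate by parts against $\varphi$ and let $\mu\to0$. ∎

Since $w$ is harmonic, $\int_\Gamma w_\nu g=\int_\Omega\nabla w\cdot\nabla g$. The choices $\varphi=w+\varepsilon$ and $\varphi=-w$ therefore give
$$\Big|\int_\Gamma w_\nu g\Big|\le\varepsilon\Big(\int_\Gamma\psi+\Lambda\int_\Omega\psi+\int_\Omega|\nabla\psi|\Big). \tag{3.3}$$

First take $\psi=N$, so that $g=f_\nu$ on $\Gamma$. Since $\int_\Gamma(f_\nu-1)=0$,
$$\int_\Gamma(f_\nu-1)^2=\int_\Gamma f_\nu\,(u_\nu-1-w_\nu)\le\big(\beta+(N+\Lambda)\varepsilon\big)|\Gamma|. \tag{3.4}$$

Next, let $m$ be the harmonic function in $\Omega$ with $m=w_\nu$ on $\Gamma$. For $y\in\Omega$ and $0<t\le d(y)$, let $\psi_{y,t}$ be a standard radial mollifier of mass one, centred at $y$ and supported in $B_{t/2}(y)$. With $\psi=\psi_{y,t}$, the mean value property and Green's formula give
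$$m(y)=\int_\Omega m\,\Delta G=\int_\Gamma w_\nu g=\int_\Omega\nabla w\cdot\nabla g. \tag{3.5}$$
By (3.3) with $t=d(y)$, we get $|m|\le C\varepsilon/d$.

Finally, put $W=(|\nabla f|^2-2f)^{1/2}$. In $\Omega$ we have $W>0$ and
$$W\nabla W=(\nabla^2f-I)\nabla f,\qquad W\Delta W+|\nabla W|^2=|\nabla^2f-I|^2 .$$
As $|\nabla f|\le W$, it follows that $W$ is subharmonic. On $\Gamma$ we have $W=u_\nu-w_\nu$. Therefore
$$0\le W\le1+\beta-m,\qquad |m|\le C\varepsilon/d\qquad\text{in }\Omega. \tag{3.6}$$
Since $|\nabla u|^2-2u\le(W+|\nabla w|)^2+2\varepsilon$, we conclude that
$$|\nabla u|^2-2u\le(1+C\delta/d)^2\quad\text{in }\Omega. \tag{3.7}$$
By (3.1), this also holds in case (b).

## 4. Closeness to one ball

**Proposition 4.1.** *For every $\sigma_0>0$ there is $\delta_0>0$, depending only on $\sigma_0$ and the parameters of Theorem 1, such that $\delta\le\delta_0$ implies $\sigma\le\sigma_0$.*

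*Proof.* The Pohozaev identity for a solution of $\Delta U=N$ reads
$$N(N+2)\int_\Omega(-U)=\int_\Gamma\Big[2(x\cdot\nabla U)U_\nu-|\nabla U|^2\,x\cdot\nu-U\big(2N\,x\cdot\nu-(N-2)U_\nu\big)\Big].$$
Take $U=f$ in case (a) and $U=u$ in case (b). In both cases $|U|\le\delta$ on $\Gamma$ and $\|\nabla U-\nu\|_{L^2(\Gamma)}\le C\sqrt\delta$; in case (a) this is (3.4). Using (2.1) and $\int_\Gamma x\cdot\nu=N|\Omega|$, we get
$$\Big|(N+2)\int_\Omega(-u)-|\Omega|\Big|\le C\sqrt\delta. \tag{4.1}$$

Consider a sequence $(\Omega_n,u_n)$ with $\delta_n\to0$. It suffices to show that $\sigma_n\to0$ along a subsequence.

Let $v_n=-f_n$ in case (a) and $v_n=(-u_n-\varepsilon_n)_+$ in case (b), extended by zero. By (2.1), (3.1) and (3.2), these functions are uniformly Lipschitz and supported in a fixed ball. Also $|v_n+u_n|\le\varepsilon_n$ in $\Omega_n$. Along a subsequence, $v_n\to v$ uniformly.

Put $O=\{v>0\}$. Every compact subset of $O$ lies in $\Omega_n$ for large $n$, and $u_n\to-v$ smoothly on it. By (3.7),
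$$\Delta v=-N,\qquad|\nabla v|^2+2v\le1\qquad\text{in }O .$$
Testing with $(v-s)_+$ and letting $s\downarrow0$ gives $\int|\nabla v|^2=N\int v$. So (4.1) yields
$$\lim|\Omega_n|=(N+2)\int v=\int_O\big(|\nabla v|^2+2v\big)\le|O|\le\liminf|\Omega_n| .$$
Hence $|O|\ge|B_1|$, $|\Omega_n\triangle O|\to0$, and $|\nabla v|^2+2v=1$ in $O$.

Taking the Laplacian of the last identity gives $\nabla^2v=-I$. On each component of $O$ we thus have $v=\frac12(1-|x-p|^2)$ for some $p$. Since $v$ vanishes on its boundary, the component is $B_1(p)$. So $O$ is a finite union of disjoint unit balls.

Lemma 2.1 and $|\Omega_n\setminus O|\to0$ imply $\sup_{\Omega_n}\operatorname{dist}(\cdot,O)\to0$. As $\Omega_n$ is connected, so is $\overline O$.

Suppose there are at least two balls. Then (i) fails for large $n$, so (ii) holds. Moreover, two of the balls are tangent at some point $x_0$. This point is a limit both of points of $O$ and of points outside $\overline O$, so $\operatorname{dist}(x_0,\Gamma_n)\to0$. Passing to the limit in (ii) gives $|B_r(x_0)\setminus O|\ge\kappa r^N$ for small $r$. This is false at a point of tangency.

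Thus $O$ is a single unit ball. Its centre is $0$, because $v(0)=\max v$. It follows that $\sigma_n\to0$. ∎

## 5. The linear estimate

Fix $\tau=\tau(N)\le1/32$ such that $\frac12<r^{1-N}\le2$ whenever $|r-1|\le\tau$. If $\sigma\le\delta$ there is nothing to prove. By Proposition 4.1, we may therefore assume
$$\delta\le\sigma\le\sigma_0\le\tau/4,$$
where $\sigma_0$ is chosen at the end. Put $\rho=\rho_i$ and $B=B_\rho$, so that $B\subset\Omega\subset B_{\rho+2\sigma}$.

Define the harmonic functions
$$h=\tfrac12(|x|^2-1)-u,\qquad k=x\cdot\nabla h-h .$$
We have $\nabla h(0)=0$, and $|h|\le3\sigma$ by the maximum principle. Expanding $\nabla u=x-\nabla h$ gives
$$2k=1-\big(|\nabla u|^2-2u\big)+|\nabla h|^2. \tag{5.1}$$

By (3.7), $k\ge-C\delta/d$ where $d\ge\delta$. Integrating this along a ray would lose a logarithm. The next two lemmas remove that loss.

**Lemma 5.1.** *In case (a), if $y\in B$ and $t=\rho-|y|\in[\sigma,\frac12]$, then*
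$$\big|m(y)-\rho^{-1}y\cdot\nabla w(y)\big|\le C\varepsilon\,\big(1+\sigma^{1/3}t^{-4/3}\big).$$

*Proof.* Let $\psi=\psi_{y,t}$, and let $G,g$ be as in Lemma 3.1. Let $G_0$ and $g_0=|\nabla G_0|$ be the corresponding functions for the ball $B$.

Let $0<\ell\le c_0t$, where $c_0=c_0(N)\le1/16$ is small. Choose a radial cutoff $0\le\chi\le1$, equal to $1$ on $B_{\rho-2\ell}$ and to $0$ outside $B_{\rho-\ell}$, with $|\nabla^j\chi|\le C\ell^{-j}$ for $j=1,2$. Put $S=B_{\rho-\ell}\setminus B_{\rho-2\ell}$.

Apply Lemma 3.1 to $(1-\chi)(w+\varepsilon)$ and to $-(1-\chi)w$. Both functions take values in $[0,\varepsilon]$ and vanish on the support of $\psi$. This gives
$$\Big|\int_\Omega\nabla\big((1-\chi)w\big)\cdot\nabla g\Big|\le\varepsilon\Big(\Lambda+\Big|\int_S g\,\Delta\chi\Big|\Big).$$
By (3.5), the integral on the left equals $m(y)+\int_S g\,\Delta(\chi w)$.

The same argument applies in $B$, where the harmonic extension of $w_\nu$ is $\rho^{-1}x\cdot\nabla w$. Subtract the two estimates and use $|\Delta(\chi w)|\le C\varepsilon\ell^{-2}$:
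$$\big|m(y)-\rho^{-1}y\cdot\nabla w(y)\big|\le C\varepsilon\Big(1+\ell^{-2}\int_S|g-g_0|+\Big|\int_S g_0\,\Delta\chi\Big|\Big). \tag{5.2}$$

*The first integral.* The function $D=G_0-G$ is harmonic and nonnegative in $B$. Hence $|g-g_0|\le|\nabla D|\le ND/\ell$ on $S$, and $\int_SD=|S|\,D(0)$. The Green functions of $B_\rho$ and $B_{\rho+2\sigma}$ with pole at $0$ differ in $B$ by a constant of size at most $C\sigma$. By domain monotonicity, $D(0)\le C\sigma$. Thus
$$\int_S|g-g_0|\le C\sigma .$$

*The second integral.* Outside the support of $\psi$, the function $-G_0$ is the Green function of $B$ with pole $y$. Its explicit formula gives, for such points $\xi\in B$ and for $\bar x\in\partial B$,
$$|G_0(\xi)|\le C\,t\,(\rho-|\xi|)\,|\xi-y|^{-N},\qquad g_0(\bar x)\ge c\,t\,|\bar x-y|^{-N}.$$
So $|G_0|\le Ct\,g_0(\bar x)$ in $B\cap B_{t/4}(\bar x)$. Boundary estimates for harmonic functions then give $|\nabla^2G_0|\le Cg_0(\bar x)/t$ in $B\cap B_{t/8}(\bar x)$.

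For $x\in S$ and $\bar x=\rho x/|x|$, it follows that
$$\Big|\nabla G_0(x)-g_0(\bar x)\frac x{|x|}\Big|\le C\,\frac\ell t\,g_0(\bar x).$$
If $c_0$ is small, this implies $0\le g_0(x)-\partial_rG_0(x)\le C(\ell/t)^2g_0(\bar x)$.

Now $\int_Sg_0(\bar x)\,dx\le\ell$. Also $\int_{\partial B_r}\partial_rG_0=1$ for every sphere $\partial B_r\subset S$. Therefore
$$\Big|\int_Sg_0\,\Delta\chi\Big|\le\Big|\int_{\rho-2\ell}^{\rho-\ell}\Big(\chi''+\frac{N-1}r\chi'\Big)dr\Big|+\frac{C\ell}{t^2}\le C\Big(1+\frac\ell{t^2}\Big).$$

The right side of (5.2) is thus at most $C\varepsilon(1+\sigma\ell^{-2}+\ell t^{-2})$. Take $\ell=c_0(\sigma t^2)^{1/3}$. ∎

**Lemma 5.2.** *In both cases, if $y\in B$ and $t=\rho-|y|\in[\delta,\frac12]$, then*
$$k(y)\ge-C\delta\,\big(1+\sigma^{1/3}t^{-4/3}\big).$$

*Proof.* In case (b), use (5.1) and (3.1). In case (a) with $t\le\sigma$, (5.1) and (3.7) give $k(y)\ge-C\delta/t$, which suffices.

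In case (a) with $t\ge\sigma$, apply the algebraic identity (5.1) to $f$ in place of $u$. This replaces $h$ by $h+w$. With (3.6) we get, at $y$,
$$2\,(k+y\cdot\nabla w-w)\ge1-W^2\ge2(m-\beta)-(m-\beta)^2 .$$
Hence $k\ge m-y\cdot\nabla w-C\delta-C\delta^2/t^2$. Now apply Lemma 5.1, together with
$$|(1-\rho^{-1})\,y\cdot\nabla w|\le C\sigma\varepsilon/t\le C\delta,\qquad \delta/t^2\le\sigma/t^2\le\sigma^{1/3}t^{-4/3}.\qquad∎$$

### Proof of Theorem 1

Put $\eta=\delta+\sigma^2$.

**Step 1: $h(0)\ge-C\eta$.** Since $\int_\Gamma x\cdot\nu=|\Gamma|$ and $u\le0$,
$$\int_\Gamma h\ge\frac12\int_\Gamma(|x|^2-1)=\frac12\int_\Gamma|x-\nu|^2\ge0 .$$
The function $h_\nu=x\cdot\nu-u_\nu$ is bounded, so Green's formula gives
$$N\int_\Omega h=\int_\Gamma(hu_\nu-uh_\nu)\ge-C\delta .$$
Finally, $\int_Bh=|B|\,h(0)$ and $\int_{\Omega\setminus B}|h|\le C\sigma^2$. The claim follows.

**Step 2: $|h|\le C\eta$ in $\overline B_{1-\tau}$.** By (5.1) and (3.7), $k+C\delta$ is a nonnegative harmonic function in $B_{1-\tau/2}$. By Step 1, $k(0)=-h(0)\le C\eta$. Harnack's inequality and interior estimates give
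$$|k|+|\nabla^2k|\le C\eta\quad\text{in }\overline B_{1-\tau}.$$
We have $\nabla h(0)=0$ and $\nabla k(0)=0$. Differentiating $s\mapsto(h(sx)-h(0))/s$ gives
$$h(x)=-k(0)+\int_0^1\frac{k(sx)-k(0)}{s^2}\,ds,$$
which proves the claim.

**Step 3: the outer radius.** Let $b(r)=\int_{1-\tau}^rs^{1-N}ds$. The function $h-4\sigma b(|x|)$ is harmonic in $\Omega\setminus\overline B_{1-\tau}$. Its normal derivative on $\Gamma$ is
$$\big(|x|-4\sigma|x|^{1-N}\big)\frac{x\cdot\nu}{|x|}-u_\nu .$$
This is negative, because $0<|x|-4\sigma|x|^{1-N}<1-\sigma\le u_\nu$. So the function attains its maximum on $\partial B_{1-\tau}$.

Since $b(|x|)\le4\tau\le1/8$, Step 2 gives $h\le C\eta+\sigma/2$ on $\Gamma$. Also $|x|-1\le\frac12(|x|^2-1)\le h$ there. Hence
$$\rho_e-1\le C\eta+\sigma/2. \tag{5.3}$$

**Step 4: the inner radius.** Choose a unit vector $e$ with $\rho e\in\Gamma$, and put $y=(\rho-\delta)e$. Integrate
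$$\frac d{dr}\,\frac{h(re)}r=\frac{k(re)}{r^2}$$
from $1-\tau$ to $\rho-\delta$. Step 2 and Lemma 5.2 give $h(y)\ge-C(\eta+\delta^{2/3}\sigma^{1/3})$. By (3.2) or (3.1), $|u(y)|\le C\delta$. Since $\frac12(|y|^2-1)=h(y)+u(y)$,
$$1-\rho_i\le C\big(\eta+\delta^{2/3}\sigma^{1/3}\big). \tag{5.4}$$

**Conclusion.** We have $\sigma=\max(\rho_e-1,1-\rho_i)$ and $\delta\le\sigma$. So (5.3) and (5.4) give
$$\sigma\le\sigma/2+C\sigma^2+C\delta^{2/3}\sigma^{1/3},$$
with $C$ independent of $\sigma_0$. Choosing $\sigma_0\le1/(4C)$ yields $\sigma\le(4C)^{3/2}\delta$. ∎

## 6. Convex domains: proof of Theorem 3

It suffices to treat smooth domains. Indeed, smooth convex approximations of $\Omega$ are uniformly Lipschitz, and their surface measures converge weakly. The mean-zero solutions of (1.1) on them are bounded in $H^1$ and in a Hölder space, by the De Giorgi–Nash estimate for the Neumann problem (see [N]). After extension, they therefore converge uniformly to the solution on $\Omega$. The oscillations converge, and minimum points subconverge to a minimum point.

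Normalise $R=1$ and $\max_\Gamma u=0$. A convex domain of diameter at most $D$ satisfies (ii) with $\kappa=\kappa(N,D)$, and has $H\ge0$. By Theorem 1(a), it is enough to rule out a sequence of smooth convex domains with
$$\varepsilon_n\to0,\qquad D_n=\operatorname{diam}\Omega_n\to\infty .$$

**The limit at a tip.** If $B_r(p)\subset\Omega_n$, then $|\Gamma_n|=\int_{\Gamma_n}(x-p)\cdot\nu\ge r|\Gamma_n|$. So $d\le1$ in $\Omega_n$. Consequently (3.2), (3.7) and Lemma 2.1 hold with dimensional constants.

Place the endpoints of a diameter at $0$ and $D_ne_1$, so that $\Omega_n\subset\{x_1>0\}$. Along a subsequence, $\overline\Omega_n$ converges locally to a closed convex set containing the ray $\mathbb R_+e_1$. Its interior $K$ is nonempty by Lemma 2.1. Thus
$$K\subset\{x_1>0\},\qquad K+se_1\subset K\quad\text{for }s>0 .$$

The functions $-f_n$, extended by zero, subconverge locally uniformly to a Lipschitz function $v\ge0$ that vanishes outside $K$. By (3.7),
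$$\Delta v=-N,\qquad|\nabla v|^2+2v\le1\qquad\text{in }K. \tag{6.1}$$
By convexity, the surface measures converge weakly on compact sets. Passing to the limit in Green's second identity for $u_n$ and $\varphi\in C_c^\infty(\mathbb R^N)$ gives
$$\int_{\partial K}\varphi=\int_K\big(N\varphi-\nabla v\cdot\nabla\varphi\big). \tag{6.2}$$

For $s>0$, the function $(v-v(\cdot+se_1))_+$ is bounded and subharmonic in $\mathbb R^N$, and it vanishes on a half-space. The mean value inequality on large balls shows that its supremum is at most half of itself, so it is zero. Hence $v_1:=\partial_1v\ge0$.

**A conservation law.** The field
$$X=\big(|\nabla v|^2-2Nv+1\big)e_1-2v_1\nabla v$$
is bounded and divergence free in $K$. Fix $p\in K$ and let $K_s=p+s(K-p)$ for $0<s<1$. For $0\le\varphi\in C_c^\infty$, the bound $|\nabla v|\le1$, the divergence theorem and (6.2) give
$$\int_{\partial K_s}\varphi\,|\nabla v+\nu|^2\le2\int_{\partial K_s}\varphi\,(1+v_\nu)\longrightarrow0\qquad\text{as }s\uparrow1 .$$
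On $\partial K_s$ we have $|X\cdot\nu|\le C(|\nabla v+\nu|+v)$. It follows that
$$\int_KX\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N).$$

**The contradiction.** By approximation we may take $\varphi=e^{-\theta(x_1+|x'|)}$, where $x=(x_1,x')$ and $\theta>0$. Then $\partial_1\varphi=-\theta\varphi$ and $|\nabla\varphi|\le2\theta\varphi$. Using $v_1\ge0$, $|\nabla v|\le 1$ and $v\le\frac12$, we get
$$\int_K\big(|\nabla v|^2-2Nv+1\big)\varphi\le4\int_Kv_1\varphi=4\theta\int_Kv\varphi\le2\theta\int_K\varphi .$$
Testing $\Delta v=-N$ with $v\varphi$ gives
$$\Big|\int_K\big(|\nabla v|^2-Nv\big)\varphi\Big|=\Big|\int_Kv\,\nabla v\cdot\nabla\varphi\Big|\le\theta\int_K\varphi .$$
On the other hand, the inequality in (6.1) is equivalent to
$$|\nabla v|^2-2Nv+1\ge\frac{2N+2}{N+2}\big(|\nabla v|^2-Nv\big)+\frac2{N+2}.$$
Together these give $2/(N+2)\le4\theta$ for every $\theta>0$, which is absurd. ∎

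## 7. The sharp exponent: proof of Theorem 4

We use the Schauder estimate for the Neumann problem (see [L] and [MMP, §4]). For harmonic $w$,
$$\|\nabla w\|_{C^{0,\alpha}(\overline\Omega)}\le C\,\|w_\nu\|_{C^{0,\alpha}(\Gamma)}, \tag{7.1}$$
where $C$ depends only on $N$, $\alpha$ and the $C^{1,\alpha}$ character.

### Part (a)

The $C^{1,\alpha}$ character bounds $R$ above and below and gives condition (ii). Applying (7.1) to $u-\frac12|x-z|^2$ bounds $\|\nabla u\|_{C^{0,\alpha}}$, and hence also $\varepsilon$. Interpolation between $C^0(\Gamma)$ and $C^{1,\alpha}(\Gamma)$ gives $\gamma\le C\varepsilon^{\alpha/(1+\alpha)}$. Now apply Theorem 1(b).

### Part (c)

For small $s>0$, put $a=1-(N-1)s^2$, $b=1+s^2$, and
$$U=\tfrac12\big(ax_1^2+b|x'|^2-a^{-1}\big),\qquad E=\{U<0\},\qquad\Sigma=\partial E .$$
Then $\Delta U=N$. The semi-axes of $E$ are $1/a$ and $1/\sqrt{ab}$, and they differ by $\frac N2s^2+O(s^4)$.

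On $\Sigma$ we have $|\nabla U|^2=1+Nbs^2|x'|^2$. So for $\Omega=E$, the harmonic function $u-U$ has Neumann data of size $O(s^2)$ in $C^1$. By (7.1), $\operatorname{osc}_\Sigma u\le Cs^2$. This proves (c).

### Part (b)

We wrinkle $\Sigma$ so that the added area compensates, on average, for the excess flux $|\nabla U|-1$. Let $s=\lambda^\alpha$. All constants below are independent of $\lambda$.

**Construction.** Let $n$ be the outer normal of $\Sigma$ and let $T=\nabla_\Sigma x_1$. Since $|T|^2=b^2|x'|^2/|\nabla U|^2$, on $\Sigma$ we have
$$|\nabla U|=(1-q)^{-1/2},\qquad q=Ns^2|T|^2/b .$$
Define
$$L(p)=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+p\cos^2\theta}\,d\theta .$$
Since $L(0)=1$ and $L'(0)=\frac14$, we can write $L^{-1}\big((1-q)^{-1/2}\big)=qJ(q)$, with $J$ smooth near $0$ and $J(0)=2$. The function $A=(NJ(q)/b)^{1/2}$ is smooth on $\Sigma$, with uniformly bounded derivatives. By construction,
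$$L(p)=|\nabla U|\qquad\text{for }p=s^2A^2|T|^2 .$$

Let $\Omega=\Omega_\lambda\supset E$ be the domain bounded by
$$\Gamma=\{x+\phi(x)n(x):x\in\Sigma\},\qquad\phi=s\lambda A\,\big(1+\sin(x_1/\lambda)\big).$$
We have
$$0\le\phi\le Cs\lambda,\qquad\nabla_\Sigma\phi=sA\cos(x_1/\lambda)\,T+O(s\lambda),\qquad|\nabla^2_\Sigma\phi|\le Cs/\lambda .$$
So $\phi$ is bounded in $C^{1,\alpha}$ and tends to $0$ in $C^1$. For any centre in $\Omega$, we have $\rho_e\ge1/a$ and $\rho_i\le1/\sqrt{ab}+Cs\lambda$. Since $\lambda=o(s)$,
$$\rho_e-\rho_i\ge cs^2=c\lambda^{2\alpha}.$$

**The Neumann data of $w=u-U$.** Pulled back to $\Sigma$, the vector area element of $\Gamma$ is $\nu\,dS=(n-\nabla_\Sigma\phi+O(s\lambda))\,dS_\Sigma$. Hence
$$(1-U_\nu)\,dS=\Big(\sqrt{1+p\cos^2(x_1/\lambda)}-L(p)+O(s\lambda)\Big)dS_\Sigma .$$
By the definition of $L$, we can write $\sqrt{1+p\cos^2\theta}-L(p)=p\,\partial_\theta Z(p,\theta)$, with $Z$ smooth and periodic in $\theta$. The tangent field $F=\lambda s^2A^2Z(p,x_1/\lambda)\,T$ then satisfies
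$$|F|\le C\lambda s^2,\qquad(1-U_\nu)\,dS=\big(\operatorname{div}_\Sigma F+O(s\lambda)\big)\,dS_\Sigma .$$
Integrating gives $|\Gamma|-N|\Omega|=O(s\lambda)$, that is, $R=1+O(s\lambda)$. Thus the harmonic function $w=u-U$ satisfies
$$w_\nu\,dS=\big(\operatorname{div}_\Sigma F+O(s\lambda)\big)\,dS_\Sigma,\qquad|w_\nu|\le Cs^2. \tag{7.2}$$

We also have $\nabla^2U=I+O(s^2)$, $|\nabla_\Gamma U|\le Cs$ and $|\nabla_\Gamma\nu|\le Cs/\lambda$. Differentiating $w_\nu=R-\nabla U\cdot\nu$ along $\Gamma$ therefore gives $|\nabla_\Gamma w_\nu|\le Cs^2/\lambda$. So $\|w_\nu\|_{C^{0,\alpha}}\le Cs^2\lambda^{-\alpha}=Cs$, and (7.1) yields
$$|\nabla w|\le Cs\quad\text{in }\overline\Omega. \tag{7.3}$$
In particular, $\|\nabla_\Gamma u\|_\infty\le C\lambda^\alpha$.

**The oscillation.** We use C. Neumann's contraction argument for the double layer potential. Let $y\in E$ with $\operatorname{dist}(y,\Sigma)\ge\lambda$, and let $\Phi_y$ be the fundamental solution of $-\Delta$ with pole $y$. Green's formula gives
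$$w(y)-\int_\Sigma w\,P_y=\int_E\nabla w\cdot\nabla\Phi_y=\int_\Gamma w_\nu\Phi_y-\int_{\Omega\setminus E}\nabla w\cdot\nabla\Phi_y, \tag{7.4}$$
where
$$P_y(x)=\frac{(x-y)\cdot n(x)}{|\partial B_1|\,|x-y|^N}.$$
We have $\int_\Sigma P_y=1$. Uniform convexity of $E$ gives $(x-y)\cdot n(x)\ge c|x-y|^2$, so $P_y\ge c>0$.

Note that $\int_\Gamma|\Phi_y|\le C$ and $\int_\Sigma|x-y|^{1-N}\le C\log(1/\lambda)$. By (7.2) and integration by parts on $\Sigma$, the first term on the right of (7.4) is $O(s\lambda+s^2\lambda\log(1/\lambda))$. By (7.3) and $\phi\le Cs\lambda$, the second is $O(s^2\lambda\log(1/\lambda))$. Since $s\log(1/\lambda)\le C$, both are $O(s\lambda)$.

Every point of $\overline\Omega$ is joined to such a point $y$ by a segment in $\overline\Omega$ of length at most $C\lambda$. Compare (7.4) at two points, using $P_y\ge c$ and (7.3):
$$\operatorname{osc}_{\overline\Omega}w\le(1-c|\Sigma|)\operatorname{osc}_{\overline\Omega}w+Cs\lambda .$$
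So $\operatorname{osc}_{\overline\Omega}w\le Cs\lambda$. Since $|U|\le Cs\lambda$ on $\Gamma$, we conclude that $\operatorname{osc}_\Gamma u\le C\lambda^{1+\alpha}$. ∎
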